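\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\Tan}{\mathrm{T}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\UEA}{\mathbf{U}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\HO}{H}

\title{Characteristic cycles and the real root representations of a quiver}
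\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Kac's theorem, each positive real root of a quiver is the dimension vector of a unique indecomposable representation. We compute the dimension of its endomorphism algebra for all quivers, all real roots and all fields. The answer is read off from the degree of an explicit iterated commutator in a shuffle algebra, which we identify with the class of the characteristic cycle of the orbit.

We also prove that for every positive root, real or imaginary, the endomorphism algebra of the general indecomposable representation has the same dimension in all characteristics. Finally, we show that the representations attached to a real root over the various fields all come from a unique representation over the integers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

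\subsection{Quivers and root systems}
Let $Q=(Q_0,Q_1)$ be a finite quiver without loops. Oriented cycles are allowed. Let $q(\dd)=\sum_id_i^2-\sum_{a\in Q_1}d_{s(a)}d_{t(a)}$ be its Tits form. The representations of dimension vector $\dd$ form an affine space $E_\dd$, acted on by $G_\dd=\prod_i\mathrm{GL}_{d_i}$. The \emph{number of parameters} of an irreducible $G_\dd$-stable subvariety of $E_\dd$ is the codimension in it of a general orbit.

Kac's theorem \cite{Kac80}, \cite[\S1.10]{Kac83} says the following over any algebraically closed field $k$.
\begin{enumerate}
\item[(K1)] Indecomposable representations of dimension $\dd$ exist if and only if $\dd$ is a positive root. For a real root there is exactly one up to isomorphism, the \emph{real root representation} $X_\dd(k)$.
\item[(K2)] Let $\dd$ be a positive root. An irreducible closed $G_\dd$-stable subvariety of $E_\dd$ whose general point is indecomposable has at most $1-q(\dd)$ parameters. Exactly one such subvariety, denoted by $S_\dd(k)$, attains the bound.
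\end{enumerate}
We call a general point of $S_\dd(k)$ a \emph{general indecomposable}, and write $e_k(\dd)$ for the dimension of its endomorphism algebra. For a real root, $S_\dd(k)$ is the closure of the orbit $\CO_\dd$ of $X_\dd(k)$.

\subsection{Real root representations}
The proof of Kac's theorem counts points over finite fields. It neither produces $X_\dd(k)$ nor compares the representations obtained for different $k$. Three basic questions are left open by it.
\begin{enumerate}
\item What is the dimension of $\End X_\dd(k)$?
\item Does this dimension depend on the characteristic of $k$?
\item Do the $X_\dd(k)$ come from a single representation over $\Z$?
\end{enumerate}

The answers are known for \emph{Schur} roots, that is when $e_k(\dd)=1$. This property does not depend on $k$, by Schofield \cite{Sch92} and Crawley-Boevey \cite{CB96a}, and real Schur representations lift to $\Z$ \cite{CB96b}. For tame quivers the answers follow from the classification of the indecomposables.

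Much less is known for the other real roots of wild quivers. Ringel \cite{Rin80} constructed many real root representations with his universal extension functors, and computed the dimensions of their endomorphism algebras. Wiedemann \cite{Wie08} obtained in this way all the real root representations of certain wild quivers with three vertices. He then showed that these functors do not reach all real root representations in general \cite{Wie09}. Crawley-Boevey \cite[Appendix]{CB01} gave a construction valid for all real roots, but it requires characteristic zero and gives no formula for the endomorphisms. To our knowledge, all three questions have remained open in general. We answer them in this paper.

\subsection{The main results}

\subsubsection{The dimension formula}
Let $q_{ij}$ be the number of arrows from $i$ to $j$, and put
\[
\zeta_{ij}(s)=\Big(\frac{s+\hbar}{s}\Big)^{\delta_{ij}}(z+s)^{q_{ij}}(z-s+\hbar)^{q_{ji}}.
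\]
Let $\mathrm{Sh}_\dd$ be the space of rational functions in $z,\hbar$ and $y_{i,a}$ ($i\in Q_0$, $1\leq a\leq d_i$) that are symmetric in the $y_{i,a}$ for each fixed $i$. The direct sum of these spaces is an associative algebra for the shuffle product
\[
f*g=\sum f(y')\,g(y'')\prod_{y_{i,a}\in y',\ y_{j,b}\in y''}\zeta_{ij}(y_{j,b}-y_{i,a}).
\]
The sum runs over all the ways of dividing the variables into two groups $y'$, $y''$ of the sizes required by $f$ and $g$. We write $\alpha_i$ for the simple roots and $x_i$ for the constant function $1\in\mathrm{Sh}_{\alpha_i}$.

A positive real root $\dd$ can be reached from a simple root by reflections that increase the height:
\begin{equation}\label{eq:chain}
\dd_0=\alpha_{i_0},\qquad \dd_t=s_{i_t}(\dd_{t-1})=\dd_{t-1}+m_t\alpha_{i_t}\ \text{ with } m_t>0,\qquad \dd_r=\dd .
\end{equation}
We fix such a sequence and define
\[
P_\dd=\frac{\ad(x_{i_r})^{m_r}}{m_r!}\cdots\frac{\ad(x_{i_1})^{m_1}}{m_1!}(x_{i_0})\in\mathrm{Sh}_\dd .
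\]

\begin{theorem}\label{thm:formula}
Let $\dd$ be a positive real root. Then $P_\dd$ is a polynomial and, for every algebraically closed field $k$,
\[
\dim\End X_\dd(k)=\sum_{i\in Q_0}d_i^2-\deg_\hbar P_\dd .
\]
Over $\C$, the polynomial $P_\dd$ is, up to sign, the equivariant class of the characteristic cycle of the indicator function of $\CO_\dd$. Its leading coefficient in $\hbar$ is, up to sign, the equivariant class of $\overline{\CO_\dd}$.
\end{theorem}

\subsubsection{Independence of the field}
The part of Theorem \ref{thm:formula} that compares different fields holds for all roots.

\begin{theorem}\label{thm:field}
Let $\dd$ be a positive root, real or imaginary. There is a closed subscheme $\CS_\dd$ of $E_{\dd,\Z}$, flat over $\Z$, whose reduced fibre over each algebraically closed field $k$ is $S_\dd(k)$. The number $e_k(\dd)$ does not depend on $k$.
\end{theorem}

\subsubsection{Integral forms}
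A \emph{lattice} over a principal ideal domain is a representation of $Q$ by free modules of finite rank.

\begin{theorem}\label{thm:lattice}
Let $\dd$ be a positive real root. Up to isomorphism, there is a unique lattice $X_\dd$ over $\Z$ of rank vector $\dd$ such that $X_\dd\otimes k$ is indecomposable for every field $k$. For every field $k$, it is the only indecomposable representation of dimension $\dd$ over $k$. The groups $\End(X_\dd)$ and $\Ext^1(X_\dd,X_\dd)$ are free, and their formation commutes with base change.
\end{theorem}

In particular, the formula of Theorem \ref{thm:formula} holds over arbitrary fields.

\subsection{Strategy and earlier ideas}
The formula rests on the main idea of Hennecart's paper \cite{Hen}: the characteristic cycle turns the convolution of constructible functions on the spaces $E_\dd$ into the product of the preprojective cohomological Hall algebra, and gives an isomorphism with the top degree part of that algebra over $\Z$. A real root vector is easy to interpret as a function, since it is supported on $\CO_\dd$. It is easy to compute in the cohomological Hall algebra, thanks to the shuffle description of \cite{SV,YZ}. The dimension of the support survives the passage from one side to the other, as a degree in $\hbar$.

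The other ingredients have the following origins. The vanishing of Lie elements on decomposable representations goes back to Riedtmann \cite{Rie} and Schofield. Up to normalisation, the class of a characteristic cycle is the equivariant Chern--Schwartz--MacPherson class (see \cite{AMSS}), and Rim\'anyi \cite{Rim} studied these classes in Hall algebras for Dynkin quivers. Theorems \ref{thm:field} and \ref{thm:lattice} do not use characteristic cycles. They rely on modifications of lattices of the kind used by Langton \cite{Lan} and Ribet \cite[\S2]{Rib}.

\subsection{Notations and conventions}
\begin{enumerate}
\item For representations $M=(M_i,x_a)$ and $M'=(M'_i,x'_a)$ over a field or over $\Z$, with free underlying modules, we consider
\[
D_{M,M'}\colon\bigoplus_{i}\Hom(M_i,M'_i)\to\bigoplus_{a}\Hom(M_{s(a)},M'_{t(a)}),\qquad (f_i)\mapsto(x'_af_{s(a)}-f_{t(a)}x_a).
\]
Its kernel is $\Hom(M,M')$ and its cokernel is $\Ext^1(M,M')$. Over a field, the orbit of $M$ has dimension $\dim G_\dd-\dim\End M=\operatorname{rank}D_{M,M}$.
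\item We denote by $\mathfrak g$ the Kac--Moody algebra of $Q$, with Chevalley generators $e_i,f_i$ and positive part $\mathfrak n$. The integral forms $\UEA^\Z(\mathfrak g)$ and $\UEA^\Z(\mathfrak n)$ are Kostant's, defined by divided powers.
\item In \S\S\ref{sec:cc}--\ref{sec:formula} the ground field is $\C$. Cohomology has rational coefficients.
\end{enumerate}

\section{Characteristic cycles and their classes}\label{sec:cc}

\subsection{The characteristic cycle}
Let $X$ be a smooth variety. For an irreducible closed subvariety $Y$, we write $\Tan^*_YX$ for the closure of the conormal bundle of its smooth locus. The characteristic cycle $\CC(\varphi)$ of an integer-valued constructible function $\varphi$ is an integral combination of such subvarieties, and depends additively on $\varphi$. We use the normalisation of \cite[\S\S2.1, 5.2]{Hen} and the following standard properties.

\begin{enumerate}
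\item[(C1)] Suppose that $\varphi$ vanishes outside $Y$ and equals $1$ on a dense open subset of $Y$. Then $\CC(\varphi)-(-1)^{\dim Y}[\Tan^*_YX]$ only involves the conormal varieties of proper subvarieties of $Y$. If $Y$ is smooth and $\varphi=1_Y$, this difference is zero.
\item[(C2)] Let $\pi\colon X\to X'$ be a proper map of smooth varieties, and consider the correspondence
\[
\Tan^*X\xleftarrow{\ \rho\ }X\times_{X'}\Tan^*X'\xrightarrow{\ p\ }\Tan^*X'.
\]
Then $\CC(\pi_*\varphi)=p_*\rho^!\,\CC(\varphi)$. Here $\rho^!$ is the refined pullback, and $\pi_*$ integrates along the fibres with respect to the Euler characteristic.
\end{enumerate}

\subsection{Equivariant classes}
Fix $\dd$, and write $E=E_\dd$ and $N=\dim E$. Let $T$ be the product of the diagonal torus of $G_\dd$, with basic characters $y_{i,a}$, and of a copy of $\C^*$ scaling $E$ with character $z$. An arrow $i\to j$ contributes the weights $y_{j,b}-y_{i,a}+z$ to $E$. A further copy of $\C^*$ acts on all cotangent bundles by scaling the fibres with character $-\hbar$.

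Let $\varphi$ be a $T$-invariant constructible function on $E$. The components of $\CC(\varphi)$ are stable under $T\times\C^*$, so this cycle has a class
\[
\cl(\varphi)\in\HO^{2N}_{T\times\C^*}(\Tan^*E)\subset\Q[y,z,\hbar].
\]

\begin{lemma}\label{lem:push}
Let $\pi\colon X\to E$ be a proper $T$-equivariant map, with $X$ smooth and connected. Let $t_1,\dots,t_n$ be the equivariant Chern roots of the tangent bundle of $X$. Then $\cl(\pi_*1_X)=\pi_*\prod_a(t_a+\hbar)$.
\end{lemma}
\begin{proof}
By (C1), $\CC(1_X)$ is $(-1)^n$ times the zero section. The Chern roots of $\Tan^*X$ are $-t_a-\hbar$, so the class of $\CC(1_X)$ in $\HO^*_{T\times\C^*}(\Tan^*X)=\HO^*_{T\times\C^*}(X)$ is $\prod_a(t_a+\hbar)$.

The identity (C2) takes place in the top Borel--Moore homology of an invariant subvariety of dimension $N$. This group coincides with its equivariant version, so the identity holds equivariantly. Now pass to the equivariant cohomology of the ambient smooth varieties. The map $\rho^!$ becomes the ordinary pullback, and $p_*$ becomes $\pi_*$, since $p$ is the base change of $\pi$ to a vector bundle over $E$.
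\end{proof}

\subsection{The leading term}
The degree in $\hbar$ recovers the dimension of the support.

\begin{proposition}\label{prop:leading}
Let $Y\subset E$ be an irreducible closed $T$-stable subvariety of dimension $m$. Let $\varphi$ be a $T$-invariant constructible function that vanishes outside $Y$ and equals $1$ on a dense open subset of $Y$. Then
\[
\cl(\varphi)=[Y]\,\hbar^m+(\text{terms of lower degree in }\hbar),
\]
and the class $[Y]\in\Q[y,z]$ is nonzero.
\end{proposition}
\begin{proof}
By (C1), it is enough to establish the displayed expansion for the class of $(-1)^m[\Tan^*_YE]$, for every $Y$. Write this class as $\sum_j\gamma_j\hbar^{N-j}$, with $\gamma_j\in\HO^{2j}_T(E)$.

Let $E^\circ$ be the complement of the singular locus of $Y$, and let $\iota\colon Y^\circ\to E^\circ$ be the inclusion of the smooth locus. The normal bundle of $\Tan^*_{Y^\circ}E^\circ$ in $\Tan^*E|_{Y^\circ}$ is the pullback of $\Tan^*Y^\circ$. Hence the restriction of our class to $E^\circ$ is $\iota_*\prod_{a=1}^m(t_a+\hbar)$, where the $t_a$ are the Chern roots of the tangent bundle of $Y^\circ$. On $E^\circ$ we therefore have $\gamma_j=0$ for $j<N-m$, and $\gamma_{N-m}=[Y^\circ]$.

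The complement of $E^\circ$ has codimension greater than $N-m$. Thus $\HO^{2j}_T(E)\to\HO^{2j}_T(E^\circ)$ is injective for $j\leq N-m$, which gives the expansion.

Finally, $Y$ is a cone, and the specialisation of $[Y]$ at $y=0$ is $\deg(Y)\,z^{N-m}\neq0$.
\end{proof}

\section{Real root vectors as constructible functions}\label{sec:functions}

\subsection{The realisations of the enveloping algebra}
Let $w=(i_1,\dots,i_n)$ be a word in which each vertex $i$ occurs $d_i$ times. Let $\mathrm{Fl}_w$ be the variety of graded flags
\[
0=F_0\subset F_1\subset\dots\subset F_n=\bigoplus_i\C^{d_i}
\]
such that $F_a/F_{a-1}$ is one-dimensional and lies at the vertex $i_a$. The pairs $(F,x)\in\mathrm{Fl}_w\times E_\dd$ such that $x$ preserves $F$ form a vector bundle $\widetilde E_w$ over $\mathrm{Fl}_w$. The projection $\pi_w\colon\widetilde E_w\to E_\dd$ is proper, and we put $\varphi_w=(\pi_w)_*1$.

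Let $\Lambda_\dd\subset\Tan^*E_\dd$ be Lusztig's variety of nilpotent representations of the preprojective algebra. We use the following theorem. Its first part is due to Schofield (see \cite[\S10]{Lus91}). Both parts are contained in the main results of \cite[\S1.4]{Hen}, whose conventions differ from ours by signs and by the order of the factors.

\begin{theorem}\label{thm:hen}
\begin{enumerate}
\item The assignment $e_{i_1}\cdots e_{i_n}\mapsto\varphi_w$ extends to a well-defined injective linear map $u\mapsto\varphi_u$ from $\UEA(\mathfrak n)_\dd$ to the constructible functions on $E_\dd$.
\item The map $u\mapsto\CC(\varphi_u)$ restricts to an isomorphism from $\UEA^\Z(\mathfrak n)_\dd$ onto the free abelian group spanned by the irreducible components of $\Lambda_\dd$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:primitive}
If $u\in\mathfrak n_\dd$, then $\varphi_u$ vanishes on decomposable representations.
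\end{lemma}
\begin{proof}
Let $M=M'\oplus M''$ with both summands nonzero. Let $\C^*$ act on the fibre of $\pi_w$ over $M$ by scaling $M'$. The fixed points are the flags obtained by shuffling a flag of $M'$ and a flag of $M''$. A variety with a $\C^*$-action has the same Euler characteristic as its fixed locus. Hence
\[
\varphi_u(M)=\sum\varphi_{u'}(M')\,\varphi_{u''}(M''),\qquad\text{where }\Delta(u)=\sum u'\otimes u'',
\]
first for monomials and then for all $u$. The right-hand side vanishes when $u$ is primitive.
\end{proof}

\subsection{The function attached to a real root}
Let $\dd$ be a positive real root. Using \eqref{eq:chain}, put
\[
e_\dd=\frac{\ad(e_{i_r})^{m_r}}{m_r!}\cdots\frac{\ad(e_{i_1})^{m_1}}{m_1!}(e_{i_0})\in\mathfrak n_\dd .
\]

\begin{proposition}\label{prop:orbit}
We have $\varphi_{e_\dd}=\pm1_{\CO_\dd}$. Moreover, $\Tan^*_{\overline{\CO_\dd}}E_\dd$ is an irreducible component of $\Lambda_\dd$.
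\end{proposition}
\begin{proof}
The identity
\[
\frac{\ad(e_i)^m}{m!}(v)=\sum_{a+b=m}(-1)^b\,\frac{e_i^a}{a!}\,v\,\frac{e_i^b}{b!}
\]
shows that $e_\dd\in\UEA^\Z(\mathfrak n)$. The same identity for $f_i$ shows that $\ad(f_i)^m/m!$ preserves $\UEA^\Z(\mathfrak g)$.

We have $q(\dd_{t-1}-\alpha_{i_t})=2+m_t>1$, so $\dd_{t-1}-\alpha_{i_t}$ is neither a root nor zero. Thus $e_{\dd_{t-1}}$ is killed by $\ad(f_{i_t})$, and it has weight $-m_t$ for the corresponding copy of $\mathfrak{sl}_2$. It follows that $\ad(f_{i_t})^{m_t}(e_{\dd_t})=m_t!\,e_{\dd_{t-1}}$. Therefore
\begin{equation}\label{eq:back}
\frac{\ad(f_{i_1})^{m_1}}{m_1!}\cdots\frac{\ad(f_{i_r})^{m_r}}{m_r!}(e_\dd)=e_{i_0},
\end{equation}
and in particular $e_\dd\neq0$.

By Lemma \ref{lem:primitive} and (K1), the invariant function $\varphi_{e_\dd}$ equals $c\,1_{\CO_\dd}$ for some integer $c$. This integer is nonzero by Theorem \ref{thm:hen}(1). The cycle $\CC(1_{\CO_\dd})=c^{-1}\CC(\varphi_{e_\dd})$ has integer coefficients and is supported on $\Lambda_\dd$. With (C1), this proves the last assertion. By Theorem \ref{thm:hen}(2), it also shows that $c^{-1}e_\dd\in\UEA^\Z(\mathfrak n)$. Now \eqref{eq:back} gives
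\[
c^{-1}e_{i_0}\in\UEA^\Z(\mathfrak g)\cap\UEA(\mathfrak n)=\UEA^\Z(\mathfrak n),
\]
so $c=\pm1$.
\end{proof}

\section{The dimension formula}\label{sec:formula}

\subsection{The classes of monomials}

\begin{proposition}\label{prop:shuffle}
For every word $w=(i_1,\dots,i_n)$, we have $\cl(\varphi_w)=x_{i_1}*\dots*x_{i_n}$.
\end{proposition}
\begin{proof}
We apply Lemma \ref{lem:push} to $\pi_w$ and use the localisation formula. The $T$-fixed points of $\widetilde E_w$ are the pairs $(F,0)$ with $F$ a coordinate flag. Such a flag amounts to an enumeration $y_1,\dots,y_n$ of the variables in which $y_a$ belongs to the vertex $i_a$. A pair $a<b$ gives the following weights at this point:
\begin{enumerate}
\item a weight $y_b-y_a$ tangent to $\mathrm{Fl}_w$, if $i_a=i_b$;
\item a weight $y_a-y_b+z$ in the fibre $V_F$ of $\widetilde E_w$, for each arrow $i_b\to i_a$;
\item a weight $y_b-y_a+z$ in $E_\dd/V_F$, for each arrow $i_a\to i_b$.
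\end{enumerate}
These are all the weights of the three spaces, since $Q$ has no loops. In the localisation formula for $(\pi_w)_*$, a weight $t$ of the first, second or third kind contributes $(t+\hbar)/t$, $t+\hbar$ or $t$ respectively. The fixed point thus contributes $\prod_{a<b}\zeta_{i_ai_b}(y_b-y_a)$. The sum over all enumerations is $x_{i_1}*\dots*x_{i_n}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:formula}}
By Proposition \ref{prop:shuffle}, the map $u\mapsto\cl(\varphi_u)$ is an algebra morphism from $\UEA(\mathfrak n)$ to the shuffle algebra, and it sends $e_i$ to $x_i$. Hence Proposition \ref{prop:orbit} gives
\[
P_\dd=\cl(\varphi_{e_\dd})=\pm\cl(1_{\CO_\dd}).
\]
Scaling preserves indecomposability, so $\CO_\dd$ is $T$-stable. By Proposition \ref{prop:leading}, $P_\dd$ has degree $\dim\CO_\dd$ in $\hbar$ and leading coefficient $\pm[\overline{\CO_\dd}]$. Since $\dim\CO_\dd=\sum_id_i^2-\dim\End X_\dd(\C)$, this proves the theorem over $\C$. The case of an arbitrary $k$ follows from Theorem \ref{thm:field}, whose proof in \S\ref{sec:field} is independent of this section. \qed

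\begin{remark}
One variable is enough. Let $e=\dim\End X_\dd$. The orbit $\CO_\dd$ has codimension $e-1$, because $q(\dd)=1$. The polynomial $P_\dd$ is homogeneous of degree $\dim E_\dd$, so setting $y=0$ and $\hbar=1$ gives
\[
\pm\deg(\overline{\CO_\dd})\,z^{e-1}+(\text{higher powers of }z).
\]
\end{remark}

\begin{example}
Let $Q$ have vertices $1,2$ joined by two arrows, and let $\dd=(2,1)=s_1(\alpha_2)$. Then
\[
P_\dd=\tfrac12\,x_1*x_1*x_2-x_1*x_2*x_1+\tfrac12\,x_2*x_1*x_1 .
\]
Put $t_a=y_{1,a}-y_{2,1}$, $A(t)=\zeta_{12}(-t)$ and $B(t)=\zeta_{21}(t)$. Since $x_1*x_1=2$, we find
\[
P_\dd=(A-B)(t_1)\,(A-B)(t_2)-\hbar\,\frac{A(t_1)B(t_2)-A(t_2)B(t_1)}{t_2-t_1}.
\]
If both arrows go from $1$ to $2$, then $A(t)=(z-t)^2$ and $B(t)=(z-t+\hbar)^2$. The leading term is $\hbar^4$, and $\dim\End X_\dd=5-4=1$.

If the arrows form a cycle, then $A(t)=(z-t)(z+t+\hbar)$ and $B(t)=(z+t)(z-t+\hbar)$. We obtain
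\[
P_\dd=-2z\,\hbar^3+2(t_1t_2-z^2)\,\hbar^2 .
\]
Hence $\dim\End X_\dd=2$, and $\overline{\CO_\dd}$ is a quadric hypersurface. Indeed, $X_\dd$ is uniserial of length three.
\end{example}

\section{Specialisation of indecomposable representations}\label{sec:field}

\subsection{Modification of lattices}
Let $R$ be a complete discrete valuation ring, with uniformiser $\varpi$, fraction field $K$ and residue field $k$. For a lattice $L$ over $R$, we write $\overline L=L/\varpi L$.

\begin{lemma}\label{lem:modify}
Suppose that $L\otimes K$ is indecomposable and that $\overline L$ is decomposable. Then there are a lattice $L'$ with $L'\otimes K\cong L\otimes K$ and a nonsplit exact sequence
\[
0\to B\to\overline{L'}\to A\to0\qquad\text{with }A\oplus B\cong\overline L .
\]
Moreover, $\dim\End\overline{L'}<\dim\End\overline L$.
\end{lemma}
\begin{proof}
Suppose that there is no such lattice. Write $\overline L=A\oplus B$ with both summands nonzero. We construct lattices $L=L_0\supset L_1\supset\cdots$ and decompositions $\overline{L_n}=A_n\oplus B_n$ with $A_n\cong A$ and $B_n\cong B$, starting from the given one. Let $L_{n+1}$ be the preimage of $A_n$ in $L_n$. There is an exact sequence
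\[
0\to\varpi L_n/\varpi L_{n+1}\to\overline{L_{n+1}}\to L_{n+1}/\varpi L_n\to0,
\]
whose first term is isomorphic to $B_n$ and whose last term is $A_n$. It splits by assumption. We take for $B_{n+1}$ its first term, and for $A_{n+1}$ a complement.

By construction, $\varpi L_n\subset L_{n+1}$ and $L_{n+1}=L_{n+2}+\varpi L_n$. An induction then gives $L_n=L_{n+1}+\varpi^nL$ for all $n$. As $R$ is complete, every element of $L_1$ is congruent modulo $\varpi L$ to an element of the subrepresentation $A^\sharp=\bigcap_nL_n$. Thus $A^\sharp$ maps onto $A$.

The $R$-module $L/A^\sharp$ surjects onto $L/L_n$, which is killed by $\varpi^n$ and has length $n\dim_kB$. Letting $n$ grow, we see that $L/A^\sharp$ has rank at least $\dim_kB$. Hence $A^\sharp$ has rank at most $\dim_kA$.

Exchanging $A$ and $B$, we obtain a subrepresentation $B^\sharp$ that maps onto $B$ and has rank at most $\dim_kB$. By Nakayama's lemma, $L=A^\sharp+B^\sharp$. The bounds on the ranks force this sum to be direct. This contradicts the indecomposability of $L\otimes K$.

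For the last assertion, write $M=\overline{L'}$. The identity of $A$ does not lift to $M$, so $\dim\Hom(A,M)<\dim\Hom(A,A\oplus B)$. We also have $\dim\Hom(B,M)\leq\dim\Hom(B,A\oplus B)$. Therefore
\[
\dim\End M\leq\dim\Hom(A,M)+\dim\Hom(B,M)<\dim\End(A\oplus B).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:field}}
By the uniqueness in (K2), the formation of $S_\dd(k)$ commutes with extensions of algebraically closed fields. For the same reason, $S_\dd(\overline\Q)$ is stable under scaling and under the Galois group. It thus comes from a geometrically integral cone $S\subset E_{\dd,\Q}$.

Let $\CS_\dd$ be the closure of $S$ in $E_{\dd,\Z}$. It is integral, flat over $\Z$ and $G_\dd$-stable, and it contains the zero section. Its fibres are therefore nonempty and of pure dimension $\dim S$.

Fix a prime $p$, put $k=\overline\F_p$, and let $Y$ be an irreducible component of the fibre of $\CS_\dd$ over $k$. It is $G_\dd$-stable, because $G_\dd$ is connected.

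\smallskip\noindent\emph{The general point of $Y$ is indecomposable.}
Choose a dense open subset $U\subset S$ whose geometric points are indecomposable. Let $\partial$ be the closure of $S\smallsetminus U$ in $E_{\dd,\Z}$. Its fibres have dimension less than $\dim S$. Hence a general point $y\in Y(k)$ has the following properties:
\begin{enumerate}
\item it does not lie in $\partial$;
\item it lies on no other component of the fibre;
\item its endomorphism algebra has minimal dimension among the points of $Y$.
\end{enumerate}
By flatness, $y$ lifts to an $R$-point of $\CS_\dd$, for some discrete valuation ring $R$ finite over the Witt vectors of $k$. Let $L$ be the corresponding lattice. By (1), $L\otimes K$ is a point of $U$, so it is indecomposable.

Suppose that $y=\overline L$ is decomposable, and let $L'$ be given by Lemma \ref{lem:modify}. Choose a basis of $L'$. Its generic fibre is $G_\dd(K)$-conjugate to that of $L$, so $L'$ is again an $R$-point of $\CS_\dd$. Hence $y'=\overline{L'}$ lies in the fibre of $\CS_\dd$ over $k$.

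An extension degenerates to the direct sum of its end terms, so the orbit closure of $y'$ contains $y$. This orbit closure is irreducible, so it is contained in $Y$ by (2). But $\dim\End y'<\dim\End y$, which contradicts (3).

\smallskip\noindent\emph{Conclusion.}
Let $e_0=e_{\overline\Q}(\dd)$, and let $e$ be the dimension of the endomorphism algebra of a general point of $Y$. The rank of $D_{x,x}$ is lower semicontinuous on the irreducible scheme $\CS_\dd$, so $e\geq e_0$. The number of parameters of $Y$ is
\[
\dim Y-\dim G_\dd+e=(\dim S-\dim G_\dd+e_0)+(e-e_0)=1-q(\dd)+(e-e_0).
\]
By (K2), $e=e_0$ and $Y=S_\dd(k)$. This holds for every component $Y$ and every $p$, which proves the theorem. \qed

\section{The integral form of a real root representation}\label{sec:lattice}

In this section, $\dd$ is a positive real root and $e$ is the common value of the $e_k(\dd)$. Since $q(\dd)=1$, the integers $d_i$ have no common divisor.

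\subsection{Fields of definition}

\begin{lemma}\label{lem:rational}
\begin{enumerate}
\item Let $M$ be an indecomposable representation of dimension $\dd$ over a field $k$. Then $\End M=k\oplus\rad\End M$, and $M$ is absolutely indecomposable. It is the only indecomposable of dimension $\dd$ over $k$, up to isomorphism.
\item Such a representation exists over $\Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $M$ is indecomposable, then $\End M$ is a local algebra, and each $M_i$ is a module over it. The dimension of the division algebra $\Delta=\End M/\rad\End M$ therefore divides every $\dim M_i$.

In (1), this forces $\Delta=k$, so $\End(M\otimes\overline k)$ is local. Uniqueness follows from (K1) and the Noether--Deuring theorem.

For (2), choose a model of $X=X_\dd(\overline\Q)$ over a number field, and regard it as a representation over $\Q$. Over $\overline\Q$ it becomes a direct sum of Galois conjugates of $X$, all isomorphic to $X$ by (K1). Let $M$ be one of its indecomposable summands over $\Q$. Then $M\otimes\overline\Q\cong X^{\oplus m}$ for some $m$, so $\Delta\otimes\overline\Q$ is the algebra of $m\times m$ matrices. Thus $m^2$ divides $md_i$ for all $i$, and $m=1$.
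\end{proof}

\subsection{Proof of Theorem \ref{thm:lattice}}

\subsubsection{Existence}
Take an indecomposable representation of dimension $\dd$ over $\Q$. After multiplying all its matrices by a nonzero integer, which preserves indecomposability, we may assume that it comes from a lattice $L$ over $\Z$. Put $V=L\otimes\Q$.

The lattice $L$ is a $\Z$-point of $\CS_\dd$, so $L\otimes\overline\F_p$ lies in $\overline{\CO_\dd}$ for every $p$, by Theorem \ref{thm:field}. For all but finitely many $p$, the map $D_{L,L}$ has the same rank over $\F_p$ as over $\Q$. For these primes, the orbit of $L\otimes\overline\F_p$ has dimension $\dim G_\dd-e$, so it equals $\CO_\dd$.

For each remaining prime, choose a lattice $L_p\subset V\otimes\Q_p$ over $\Z_p$ for which $\dim\End(L_p/pL_p)$ is minimal. The representation $V\otimes\Q_p$ is indecomposable by Lemma \ref{lem:rational}. Hence $L_p/pL_p$ is indecomposable by Lemma \ref{lem:modify}. For the other primes, put $L_p=L\otimes\Z_p$.

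There is a lattice $X_\dd\subset V$ whose completion at each $p$ is $L_p$, namely the set of vectors of $V$ that lie in every $L_p$. It is indecomposable over each prime field. By Lemma \ref{lem:rational}, $X_\dd\otimes k$ is then indecomposable for every field $k$, and it is the only indecomposable of dimension $\dd$.

\subsubsection{Base change}
Let $L$ and $L'$ be two lattices of rank vector $\dd$ that are indecomposable over every field. Over each prime field they become isomorphic, and the space of homomorphisms between them has dimension $e$ by Theorem \ref{thm:field}. The integer matrix $D_{L,L'}$ thus has the same rank over all prime fields, so its cokernel is free. Consequently $\Hom(L,L')$ and $\Ext^1(L,L')$ are free and commute with base change.

\subsubsection{Uniqueness}
Let $L,L'$ be as above, and put $H=\Hom(L,L')$. By Lemma \ref{lem:rational}(1), the non-invertible elements of $H\otimes k$ form a hyperplane, for every field $k$. Let $H_0\subset H$ be the subgroup of maps that are not invertible over $\Q$. It is saturated of corank one, so $H=H_0\oplus\Z f$ for some $f$.

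The elements of $H_0$ have determinant zero. Hence $H_0\otimes\F_p$ consists of non-invertible maps, and it is the hyperplane of all such maps in $H\otimes\F_p$. It follows that $f$ is invertible modulo every prime, so $f$ is an isomorphism. \qed

\section{Further questions}
Theorem \ref{thm:field} shows that $e_k(\dd)$ is an invariant of $Q$ and $\dd$ for imaginary roots too, but we have no formula for it. The method of \S\ref{sec:formula} would give one if some element of $\mathfrak n_\dd$ were known to be nonzero on the general indecomposable.

Ringel proved that real Schur representations are tree modules \cite{Rin98}, and he has asked whether every positive root is the dimension vector of an indecomposable tree module. We do not settle this question, even for real roots. It would be interesting to know whether the lattice $X_\dd$ always has a tree basis, and whether $\Ext^1(X_\dd,X_{\dd'})$ is torsion-free for two different real roots.

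\begin{thebibliography}{AMSS}

\bibitem[AMSS]{AMSS} P. Aluffi, L. Mihalcea, J. Sch\"urmann and C. Su, \emph{Shadows of characteristic cycles, Verma modules, and positivity of Chern--Schwartz--MacPherson classes of Schubert cells}, Duke Math. J. 172 (2023).

\bibitem[CB96a]{CB96a} W. Crawley-Boevey, \emph{Subrepresentations of general representations of quivers}, Bull. London Math. Soc. 28 (1996).

\bibitem[CB96b]{CB96b} W. Crawley-Boevey, \emph{Rigid integral representations of quivers}, in: Representation theory of algebras (Cocoyoc, 1994), CMS Conf. Proc. 18, 1996.

\bibitem[CB01]{CB01} W. Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. 126 (2001).

\bibitem[Hen]{Hen} L. Hennecart, \emph{Geometric realisations of the unipotent enveloping algebra of a quiver}, Adv. Math. 441 (2024).

\bibitem[Kac80]{Kac80} V. Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. 56 (1980).

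\bibitem[Kac83]{Kac83} V. Kac, \emph{Root systems, representations of quivers and invariant theory}, in: Invariant theory (Montecatini, 1982), Lecture Notes in Math. 996, 1983.

\bibitem[Lan]{Lan} S. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975).

\bibitem[Lus]{Lus91} G. Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. 4 (1991).

\bibitem[Rib]{Rib} K. Ribet, \emph{A modular construction of unramified $p$-extensions of $\Q(\mu_p)$}, Invent. Math. 34 (1976).

\bibitem[Rie]{Rie} C. Riedtmann, \emph{Lie algebras generated by indecomposables}, J. Algebra 170 (1994).

\bibitem[Rim]{Rim} R. Rim\'anyi, \emph{Motivic characteristic classes in cohomological Hall algebras}, Adv. Math. 360 (2020).

\bibitem[Rin80]{Rin80} C. M. Ringel, \emph{Reflection functors for hereditary algebras}, J. London Math. Soc. 21 (1980).

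\bibitem[Rin98]{Rin98} C. M. Ringel, \emph{Exceptional modules are tree modules}, Linear Algebra Appl. 275/276 (1998).

\bibitem[SV]{SV} O. Schiffmann and E. Vasserot, \emph{On cohomological Hall algebras of quivers: generators}, J. Reine Angew. Math. 760 (2020).

\bibitem[Sch]{Sch92} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992).

\bibitem[Wie08]{Wie08} M. Wiedemann, \emph{Quiver representations of maximal rank type and an application to representations of a quiver with three vertices}, Bull. London Math. Soc. 40 (2008).

\bibitem[Wie09]{Wie09} M. Wiedemann, \emph{A remark on the constructibility of real root representations of quivers using universal extension functors}, J. Algebra 321 (2009).

\bibitem[YZ]{YZ} Y. Yang and G. Zhao, \emph{The cohomological Hall algebra of a preprojective algebra}, Proc. London Math. Soc. 116 (2018).

\end{thebibliography}

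\end{document}
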